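\documentclass[twoside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{paragr}[thm]{}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pref}[1]{\widehat{#1}}
\newcommand{\sHom}{\operatorname{\mathit{Hom}}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\real}[1]{\lVert #1\rVert}

\title{Univalent universes for all local test categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cisinski's theorem that the Grothendieck model structure
on presheaves over an elegant local test category has strict univalent universes.
The universe is the presheaf of retractions of a single fibrant replacement, and its
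properties follow from Quillen's Theorem~B and a few liftings. Elegance is never
used, so the theorem holds for every local test category.
\end{abstract}
\maketitle

Presheaves on a local test category $A$ form a proper model category in which
Martin-L\"of type theory can be interpreted. Cisinski proved that, when $A$ is also an
elegant Reedy category, this model category has a univalent universe for each
inaccessible cardinal larger than $A$ \cite[Theorem~1.3 and Corollary~1.4]{Ci14}.
His first proof starts from the universes of Voevodsky \cite{KL} and Shulman
\cite{ShEl} and uses object classifiers in $\infty$-topoi. His second proof, for
Eilenberg--Zilber categories, uses minimal fibrations and a locality theorem: a map is a
fibration as soon as its pullbacks to representable presheaves are fibrations
\cite[Theorem~3.14]{Ci14}. Sattler \cite{Sa} and Shulman \cite{Sh19} have since shown
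how to do without minimal fibrations, but their arguments still require locality, or
else a suitable algebraic description of the fibrations. The shortest proof we can
assemble from the literature therefore still goes through the locality theorem. That
theorem rests on Reedy theory, on the regularity of localizers, and on a presentation of
the model structure as a Bousfield localization of the minimal one.

The proof given here skips that step. Instead of fibrations, we classify locally constant
morphisms, which form a local class by definition. We factor the universal one, once and
arbitrarily, into a trivial cofibration followed by a fibration. Quillen's Theorem~B makes
this factorization stable under base change, and the universe is the presheaf of
retractions of the trivial cofibration. Beyond standard homotopy theory, we quote only
Theorem~B and the existence and properness of the model structure. As no Reedy structure
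is involved, the result (Theorem~\ref{thm:main}) holds for all local test categories; we
have not found it in this generality in the literature. The last section is not part of
the proof. It recovers the locality theorem and Cisinski's explicit universe in the
elegant case.

Several ingredients are borrowed. Encoding a fibration by a retraction is an idea of
Shulman \cite{Sh19}, who applies it to a cobar construction; what we add is that any
factorization of the universal locally constant morphism will do. The subobject in
Lemma~\ref{lemma:carve} is the one in Voevodsky's proof of univalence (see \cite{KL} and
\cite[Theorem~3.1]{ShEl}). The deduction of fibrancy from it follows
\cite[Theorem~5.22]{Sh19}, which has forerunners in \cite{CCHM,Sa}.
Lemma~\ref{lemma:size} is a form of Bousfield's cardinality argument \cite{Bo}.

\tableofcontents

\section{Locally constant morphisms}

\begin{paragr}\label{par:conventions}
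Let $A$ be a local test category \cite{Ma} and $\pref A$ its category of presheaves of
sets. Objects of $A$ are identified with representable presheaves, and a \emph{section}
of a presheaf $X$ is a map $a\to X$ with $a$ in $A$. The sections form a category $A/X$,
and we write $\real X$ for the geometric realization of its nerve.
By \cite[Corollary~4.2.18 and Theorem~4.4.30]{Ci06}, $\pref A$ has a proper model
structure, the \emph{Grothendieck model structure}, whose cofibrations are the
monomorphisms and whose weak equivalences are the maps $f$ such that $\real f$ is a weak
homotopy equivalence. We use nothing else about test categories.

Given $X\to Y$ and $u:T\to Y$, we write $X_T$ or $u^*X$ for $T\times_YX$, and likewise
$f_T$ for the pullback of a map $f$ over $Y$. We say that $X$ is \emph{fibrant over $Y$}
if $X\to Y$ is a fibration. Recall that the union of two subobjects is their pushout over
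their intersection.

We fix an (uncountable) inaccessible cardinal $\kappa$ greater than the number of arrows
of $A$, and an infinite cardinal $\lambda<\kappa$ which bounds that number. The
\emph{size} of a presheaf is the number of its sections, and \emph{small} means of size
$<\kappa$. A map $X\to Y$ has \emph{small fibers} if $X_a$ is small for every section
$a\to Y$. When $Y$ is small, this just says that $X$ is small.
\end{paragr}

\begin{definition}
A morphism $X\to Y$ is \emph{locally constant} if, for every section $a\to Y$ and every
arrow $b\to a$ of $A$, the map $X_b\to X_a$ is a weak equivalence.
\end{definition}

\begin{paragr}\label{par:B}
Locally constant morphisms are clearly stable under base change. Every fibration is
locally constant: the spaces $\real a$ and $\real b$ are contractible, so $b\to a$ is a
weak equivalence, and so is its pullback $X_b\to X_a$ by right properness.

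Quillen's Theorem~B \cite[\S1]{Qu}, in its dual form, reads as follows. \emph{Let
$C\to D$ be a functor between small categories such that every arrow $d\to d'$ of $D$
induces a weak homotopy equivalence of comma categories $C/d\to C/d'$. Then, for every
object $d$, the square formed by the nerves of $C/d$, $C$, $D/d$ and $D$ is homotopy
cartesian.}
\end{paragr}

\begin{prop}\label{prop:B}
Let $X\to Y$ and $X'\to Y$ be locally constant, and let $f:X\to X'$ be a map over $Y$.
Then $f$ is a weak equivalence if and only if $f_a$ is one for every section $a\to Y$.
In that case, $f_T$ is a weak equivalence for every map $T\to Y$.
\end{prop}

\begin{proof}
The comma category of $A/X\to A/Y$ at a section $a\to Y$ is $A/X_a$. By Theorem~B,
$\real{X_a}$ is thus the homotopy fiber of $\real X\to\real Y$ at the corresponding vertex,
and similarly for $X'$. A map of spaces over $\real Y$ is a weak equivalence if and only
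if it is one on all these homotopy fibers. This proves the first assertion, and the second
follows by applying the first over $T$.
\end{proof}

\begin{lemma}\label{lemma:size}
The cofibrations (resp.\ the trivial cofibrations) are generated by those between
presheaves of size $\leq\lambda$. For a map between small presheaves, both factorizations
of the model structure can be chosen with a small middle term.
\end{lemma}

\begin{proof}
Let $K\subsetneq L$ be a (trivial) cofibration. We look for $B\subset L$ of size
$\leq\lambda$, not contained in $K$, such that $B\cap K\to B$ is a (trivial) cofibration.
Then $K\to K\cup B$ is a pushout of this map and $K\cup B\to L$ is again a (trivial)
cofibration, so the first assertion follows by transfinite induction.

Let $B_0$ be the image of a section of $L$ which is not in $K$. For cofibrations, take
$B=B_0$. For trivial cofibrations, choose a strong deformation retraction $H$ of the
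CW-complex $\real L$ onto its subcomplex $\real K$. If $B_n\subset L$ has size
$\leq\lambda$, then $\real{B_n}$ has at most $\lambda$ cells. By compactness,
$H([0,1]\times\real{B_n})$ lies in $\real{B_{n+1}}$ for some $B_{n+1}\supset B_n$ of size
$\leq\lambda$. Put $B=\bigcup_nB_n$. Then $H$ restricts to a deformation retraction of
$\real B$ onto $\real B\cap\real K=\real{B\cap K}$, as required.

Up to isomorphism there are at most $2^\lambda$ generators. The small object argument
stops after $\lambda^+$ steps, and each step, applied to a map between presheaves of size
$\leq\mu<\kappa$, attaches at most $2^\lambda\cdot\mu^\lambda<\kappa$ cells. As $\kappa$ is
regular, the result is small.
\end{proof}

\section{Construction of the universe: retractions of a fibrant replacement}

\begin{paragr}\label{par:HS}
We start from the universe of Hofmann and Streicher \cite{HS}. Let $\Set_\kappa$ be the
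full subcategory of sets whose objects are the cardinals $<\kappa$, and let $W$ be the
presheaf which sends $a$ to the set of functors $(A/a)^{\mathit{op}}\to\Set_\kappa$.
A map $Y\to W$ is the same thing as a functor $(A/Y)^{\mathit{op}}\to\Set_\kappa$.
Through the equivalence $\pref{A/Y}\simeq\pref A/Y$, it defines a presheaf over $Y$ with
small fibers. This presheaf is $\overline W_Y$, where $\overline W\to W$ is the one defined
by the identity of $W$.

A \emph{classification} of $X\to Y$ by $W$ is a map $Y\to W$ together with an isomorphism
$X\cong\overline W_Y$ over $Y$. Viewing $X$ as a presheaf on $A/Y$, this amounts to
choosing, for each object $y$ of $A/Y$, a bijection from $X(y)$ to an object of
$\Set_\kappa$; the functor is then obtained by transport of structure. These choices are
independent of one another. Hence, \emph{if $Y\subset Y'$ and $X\to Y'$ has small fibers,
every classification of $X_Y$ by $W$ extends to a classification of $X$}. (This is the
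well known realignment property; see \cite{GSS}.)
\end{paragr}

\begin{paragr}\label{par:U}
Let $V\subset W$ be the subpresheaf of those sections $a\to W$ for which
$\overline W_a\to a$ is locally constant, and put $\overline V=\overline W_V$. By
definition, a map $T\to W$ factors through $V$ if and only if $\overline W_T\to T$ is
locally constant. In particular, $\overline V\to V$ is locally constant. Choose a
factorization
$$\overline V\xrightarrow{\ i\ }R\longrightarrow V$$
into a trivial cofibration followed by a fibration (whose fibers need not be small).
By Proposition~\ref{prop:B}, \emph{the map $i_T:\overline V_T\to R_T$ is a trivial
cofibration for every $T\to V$}.

Let $U$ be the subobject of the internal Hom $\sHom_V(R,\overline V)$ of $\pref A/V$
defined by the equation $ri=1$. Thus a map $T\to U$ is a map $T\to V$ together with a
retraction $r:R_T\to\overline V_T$ of $i_T$ over $T$. Our universe is the projection
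$$\pi:\overline U=U\times_V\overline V\longrightarrow U\,.$$
Classifications by $U$ are defined as above, with $\pi$ in place of $\overline W\to W$.
\end{paragr}

\begin{lemma}\label{lemma:retraction}
Let $Y\subset Y'$, and let $i:X\to Z$ be a trivial cofibration between fibrant objects
over $Y'$. Every retraction $r$ of $i_Y$ over $Y$ extends to a retraction of $i$ over $Y'$.
\end{lemma}

\begin{proof}
The map $i_Y$ is a trivial cofibration by Proposition~\ref{prop:B}. So is its pushout
$X\to X\cup Z_Y$, and hence so is $X\cup Z_Y\to Z$, by the two-out-of-three property.
The square
$$\xymatrix{
X\cup Z_Y\ar[r]^(.6){(1,r)}\ar[d]&X\ar[d]\\
Z\ar[r]\ar@{..>}[ur]&Y'
}$$
therefore has a lift.
\end{proof}

\begin{prop}\label{prop:classify}
The map $\pi$ is a fibration with small fibers. If $Y\subset Y'$ and $X\to Y'$ is a
fibration with small fibers, every classification of $X_Y$ by $U$ extends to a
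classification of $X$. In particular (for $Y$ empty), every fibration with small fibers is
a strict pullback of $\pi$.
\end{prop}

\begin{proof}
The map $\pi$ is a pullback of $\overline W\to W$, and the tautological retraction makes
it a retract of the fibration $R_U\to U$. This proves the first assertion.

A classification of $X_Y$ by $U$ consists of a classification by $W$ and a retraction of
$i_Y$. Extend the former to $X$ by \ref{par:HS}. The resulting map $Y'\to W$ factors
through $V$, since fibrations are locally constant. Now
$i_{Y'}:X\cong\overline V_{Y'}\to R_{Y'}$ is a trivial cofibration between fibrant objects
over $Y'$, and Lemma~\ref{lemma:retraction} extends the retraction.
\end{proof}

\section{Fibrancy and univalence}

\begin{lemma}\label{lemma:carve}
Let $Y\subset Y'$, let $Z$ be fibrant over $Y'$, and let $X\subset Z_Y$ be a trivial
cofibration with $X$ fibrant over $Y$. Denote by $X'$ the union of all the subobjects
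$M\subset Z$ such that $M_Y\subset X$. Then $X'_Y=X$, the presheaf $X'$ is fibrant over
$Y'$, and the inclusion $X'\to Z$ is a weak equivalence.
\end{lemma}

\begin{proof}
The equality is clear. Put $D=X'\cup Z_Y$, with inclusion $j:D\to Z$. The map $X'\to D$
is a pushout of $X\to Z_Y$, hence a trivial cofibration. As $X$ is fibrant over $Y$, there
is a retraction $Z_Y\to X$ over $Y$. Gluing it with the identity of $X'$ gives a map
$r:D\to Z$ over $Y'$.

Factor the diagonal of $Z$ as a weak equivalence $c:Z\to P$ followed by a fibration
$(d_0,d_1):P\to Z\times_{Y'}Z$. Both $d_0$ and $d_1$ are trivial fibrations, so we can
solve in turn the two lifting problems below.
$$\xymatrix@C=3em{
X'\ar[r]^{c}\ar[d]&P\ar[d]^{(d_0,d_1)}&D\ar[r]^h\ar[d]_j&P\ar[d]^{d_0}\\
D\ar[r]_(.4){(j,r)}\ar@{..>}[ur]^h&Z\times_{Y'}Z&Z\ar@{=}[r]\ar@{..>}[ur]^\sigma&Z
}$$
Then $e=d_1\sigma:Z\to Z$ is a weak equivalence over $Y'$ which extends $r$. Since
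$e(Z)_Y=e(Z_Y)=X$, the image of $e$ lies in $X'$, and $e$ is the identity on $X'$.
Consequently $X'\to Y'$ is a retract of the fibration $Z\to Y'$, and the inclusion
$X'\to Z$ is a retract of the weak equivalence $e$.
\end{proof}

\begin{paragr}\label{par:Eq}
Let $\Eq$ be the presheaf whose sections over $a$ are the triples $(u_0,u_1,w)$, where
$u_0,u_1:a\to U$ and $w:u_0^*\overline U\to u_1^*\overline U$ is a weak equivalence over
$a$. By Proposition~\ref{prop:B}, it is a subpresheaf of the internal Hom from
$\overline U\times U$ to $U\times\overline U$ over $U\times U$, and maps $T\to\Eq$ have the
same description for every presheaf $T$. The diagonal of $U$ factors as
$$U\xrightarrow{\ \mathit{id}\ }\Eq\xrightarrow{\ (s,t)\ }U\times U\,,$$
where $\mathit{id}(u)=(u,u,1)$. As in \cite{KL,Ci14}, the fibration $\pi$ is called
\emph{univalent} if $\mathit{id}$ is a weak equivalence.

Note that $(s,t)$ is a fibration. Indeed, let $Y\subset Y'$ be a trivial cofibration, let
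$X$ and $E$ be fibrant over $Y'$, and let $w:X_Y\to E_Y$ be a weak equivalence over $Y$.
By right properness, $X_Y\to X$ and $E_Y\to E$ are trivial cofibrations. So $w$ extends to
a map $X\to E$ over $Y'$, which is necessarily a weak equivalence.
\end{paragr}

\begin{thm}\label{thm:main}
Let $A$ be a local test category and $\kappa$ an inaccessible cardinal greater than the
number of arrows of $A$. In the Grothendieck model structure on $\pref A$, the map
$\pi:\overline U\to U$ is a univalent fibration with fibrant base, and its strict pullbacks
are exactly the fibrations with $\kappa$-small fibers.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:classify}, it is enough to show that $U$ is fibrant and that
$t:\Eq\to U$ is a trivial fibration, since $\mathit{id}$ is a section of $t$. By
Lemma~\ref{lemma:size}, both lifting properties can be tested on inclusions $Y\subset Y'$
of small presheaves. Fix such an inclusion and a map $u:Y\to U$, and let $X$ be the small
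presheaf $u^*\overline U$. Lemma~\ref{lemma:carve}, followed by
Proposition~\ref{prop:classify} applied to $X'$, gives the following.
\begin{itemize}
\item[$(*)$] Let $Z$ be small and fibrant over $Y'$, and let $X\to Z_Y$ be a trivial
cofibration over $Y$. Then $u$ extends to a map $u':Y'\to U$, and $X\to Z_Y$ extends to a
weak equivalence $u'^*\overline U\to Z$ over $Y'$.
\end{itemize}

For fibrancy, assume that $Y\to Y'$ is a trivial cofibration. Factor $X\to Y'$ as a trivial
cofibration $X\to Z$ followed by a fibration, with $Z$ small. By right properness,
$Z_Y\to Z$ is a weak equivalence, so $X\to Z_Y$ is a trivial cofibration. By $(*)$, the map
$u$ extends to $Y'$.

For univalence, a lifting problem against $t$ consists of $u$, of a map $u_1:Y'\to U$, and
of a weak equivalence $w:X\to E_Y$ over $Y$, where $E=u_1^*\overline U$. Factor $X\to E$ as
a cofibration $X\to Z$ followed by a trivial fibration $q:Z\to E$, with $Z$ small. Both $w$
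and $q_Y$ are weak equivalences, so $X\to Z_Y$ is a trivial cofibration. By $(*)$, we get
an extension $u'$ of $u$ and a weak equivalence
$$w':u'^*\overline U\longrightarrow Z\xrightarrow{\ q\ }E$$
over $Y'$ which extends $w$. The triple $(u',u_1,w')$ is the required lift.
\end{proof}

\begin{cor}\label{cor:tt}
For every local test category $A$, intensional type theory with dependent sums, dependent
products and identity types can be interpreted in the Grothendieck model structure on
$\pref A$, with one univalent universe for each inaccessible cardinal greater than the
number of arrows of $A$.
\end{cor}

\begin{proof}
We are in a type-theoretic model category \cite[Definition~2.12]{ShInv}, and the passage
to syntax is provided, as in \cite{Ci14}, by the general coherence theorems of
\cite{KL,LW} (see also \cite[Appendix~A]{Sh19}). Only sizes remain to be checked. As
$\kappa$ is inaccessible, composites and dependent products of fibrations with small
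fibers have small fibers. The same goes for the usual path object
$\sHom_Y(\Omega\times Y,X)$ of such a fibration $X\to Y$, because the subobject classifier
$\Omega$ is small. Finally, let $\kappa'$ be the next inaccessible cardinal, if there is
one. Then $\overline V$ and $V$ are $\kappa'$-small, and $R$ can be chosen $\kappa'$-small
by Lemma~\ref{lemma:size}. So $U$ is a $\kappa'$-small fibrant object, classified by all
the larger universes.
\end{proof}

\begin{example}
The theorem covers the elegant examples of \cite{Ci14}: simplicial sets, cubical sets with
or without connections, and presheaves on Joyal's categories $\Theta_n$. It also covers
test categories with non-trivial automorphisms, which are not Reedy categories. Among these
are the cube categories with symmetries, diagonals or reversals of \cite{BM}, and the
category of trees \cite{ACM}. For cartesian cubes, with no connection or with one,
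univalent universes were already known from explicit descriptions of the fibrations
\cite{ACCRS,CS}.
\end{example}

\section{Complement: the elegant case}

\begin{paragr}
In this section $A$ is also an elegant Reedy category \cite{BR}. We use a single
consequence of this: the cofibrations are generated by the boundary inclusions
$\partial a\to a$, whose codomains are representable. Let $U'\subset W$ be the subpresheaf
of those sections $a\to W$ for which $\overline W_a\to a$ is a fibration. This is the
explicit universe of \cite[\S3]{Ci14}. We show that here the retractions can be forgotten.
\end{paragr}

\begin{prop}\label{prop:local}
A map $X\to Y$ is a fibration as soon as $X_a\to a$ is a fibration for every section
$a\to Y$.
\end{prop}

\begin{proof}
Such a map is locally constant by \ref{par:B}. Factor it as a trivial cofibration
$i:X\to Z$ followed by a fibration, and let $Q\subset\sHom_Y(Z,X)$ be the presheaf of
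retractions of $i$. By Proposition~\ref{prop:B}, each $i_a$ is a trivial cofibration
between fibrant objects over $a$. Lemma~\ref{lemma:retraction} then says that $Q\to Y$ has
the right lifting property with respect to each $\partial a\to a$. So $Q\to Y$ is a trivial
fibration. It has a section, which makes $X$ a retract of $Z$ over $Y$.
\end{proof}

\begin{cor}\label{cor:explicit}
Theorem~\ref{thm:main} also holds for $\overline W_{U'}\to U'$.
\end{cor}

\begin{proof}
This map satisfies Proposition~\ref{prop:classify}, by Proposition~\ref{prop:local} and
\ref{par:HS}. The proof of the theorem uses no other property of $\pi$.
\end{proof}

\begin{rem}
Without elegance, the retractions cannot be forgotten. Let $G$ be a non-trivial finite
group and $A=\Delta\times G$, so that $\pref A$ is the category of simplicial $G$-sets. Let
$EG$ be a contractible Kan complex with a free action of $G$. The map from $EG$ to the
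point becomes a trivial fibration over every representable presheaf, so it is a weak
equivalence by Proposition~\ref{prop:B}. It has no section, and is therefore not a
fibration. Thus Proposition~\ref{prop:local} fails for this local test category, while
Theorem~\ref{thm:main} holds.
\end{rem}

\begin{rem}
Cisinski also states an axiomatic variant \cite[Theorem~3.12]{Ci14}. There $A$ is any
Eilenberg--Zilber category, and $\pref A$ carries any proper model structure whose
cofibrations are the monomorphisms and for which Proposition~\ref{prop:local} holds. Our
argument applies to $U'$ in that setting, and for any elegant $A$, under one additional
hypothesis: the trivial cofibrations are generated by fewer than $\kappa$ maps between
small presheaves. This hypothesis replaces Lemma~\ref{lemma:size}, and
Proposition~\ref{prop:B} is then needed only for fibrations. In that case, weak
equivalences are stable under base change by Ken Brown's lemma. For the converse, factor
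the map to reduce to a fibration, and test the latter against the inclusions
$\partial a\to a$. We make no claim about the axiomatic variant without the additional
hypothesis. For Grothendieck model structures it always holds, by Lemma~\ref{lemma:size}.
\end{rem}

\end{document}
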